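\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{deft}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title[Multiplicative Borel Extensions]{Flat Functions and Multiplicative Borel Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the Borel map, which sends a smooth or ultradifferentiable germ to its Taylor series, has a right inverse that is a homomorphism of algebras. In one variable it does, on the line as well as on sectors. We settle the question in every dimension $n\geq 2$. For strongly regular Carleman classes, Gevrey classes included, there is no such right inverse. For $\cC^\infty$ germs and for strongly regular Beurling classes, its existence is independent of the axioms of set theory: it follows from the continuum hypothesis, and it fails in a model of Shelah. In none of these classes can a right inverse be linear over the ring of convergent series.
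\end{abstract}

\maketitle

\section*{Introduction}

The Borel map $B$ assigns to a germ of smooth function at the origin of $\R^n$ its Taylor series. It is a surjective homomorphism of algebras, whose kernel is the ideal of flat germs. The same is true in the Carleman and Beurling classes attached to a strongly regular sequence $M$, see \cite{CC1}\cite{Pet}. A right inverse of $B$ is a rule for summing divergent series, and \emph{linear} rules have been studied in great detail. For holomorphic functions on sectors, Thilliez \cite{Thi} used sharp flat functions to construct them below the critical aperture $\gamma(M)\pi$. His theorem has since been extended in several directions \cite{Deb}\cite{JMSS}\cite{JSS}.

The summation methods used for differential equations do more: they preserve products. However, they only apply to special series \cite{Bal}\cite{LMS}. The present paper is concerned with the possibility of summing \emph{all} the series of a class in a way that preserves sums and products. Thus we look for a right inverse of $B$ which is a homomorphism of algebras, and we call such a map a multiplicative extension. Equivalently, we look for a subalgebra supplementary to the ideal of flat germs.

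For $\cC^\infty$ germs the question goes back to the 1970s. Reichard \cite{Rei} and Shiota \cite{Shi} showed that a multiplicative extension exists when $n=1$; see also van der Put \cite{vdP}. Their argument uses the fact that $\R[[x]]$ is a discrete valuation ring, and section \ref{one} carries it over to the sectors of \cite{Thi}. In several variables, Tougeron \cite{Tou} proved that a formal solution of finitely many analytic equations is the Taylor series of a smooth solution, so that finitely many series can always be summed in a consistent way. To our knowledge, the existence of a multiplicative extension has remained undecided for every $n\geq 2$, both in the smooth and in the ultradifferentiable setting. We answer this question by means of three results, all for $n\geq2$.

The first one, theorem \ref{carleman}, states that a strongly regular Carleman class has no multiplicative extension. There is not even a right inverse that is linear over the polynomials. The proof rests on a series whose restrictions to a Cantor set of lines are of small type, but depend very irregularly on the line. Series which behave exceptionally on a thin set of lines are familiar from the work of Lelong \cite{Lel} and Levenberg--Molzon \cite{LM}. The same construction gives theorem \ref{analytic}: in all the classes considered here, including $\cC^\infty$, no right inverse is linear over the convergent series.

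The second result, theorem \ref{CH}, goes in the opposite direction. Under the continuum hypothesis, multiplicative extensions exist for $\cC^\infty$ germs and for strongly regular Beurling classes, in any dimension. We combine Popescu's desingularization theorem \cite{Pop} with a Mittag-Leffler procedure which performs infinitely many flat corrections at once.

The third result, theorem \ref{shelah}, shows that a set-theoretic hypothesis cannot be avoided. Shelah \cite{She2} has constructed a model of set theory in which every real function is continuous on a non-meagre set. We prove that in this model there is no multiplicative extension. Such an extension would force the sums of certain one-variable series to depend holomorphically on a parameter, and small divisors make this impossible. Hence \emph{the existence of a multiplicative right inverse for the $\cC^\infty$ Borel map in $n\geq 2$ variables is undecidable in ZFC}, see corollary \ref{indep}. The outcome is reminiscent of the Borel lifting problem for the measure algebra \cite{She1}.

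\subsection*{Notation} Functions and series are real-valued unless otherwise stated. The length of a multi-index $J$ is denoted by $j$. For a polynomial $P$, we write $\Vert P\Vert$ for the sum of the moduli of its coefficients. The ring of convergent series is $\R\{x\}$. When $n=2$, the variables are denoted by $x$ and $y$.

\section{Prerequisites and basic tools}

\subsection{Sequences and classes}

Throughout the paper, $M$ is \emph{strongly regular} in the sense of \cite{Thi}. This means that $M_0=1$, that $M$ and $m_j=M_{j+1}/M_j$ are non-decreasing, and that for some $A\geq 1$,
\begin{equation}\label{sr}
M_{j+k}\leq A^{j+k}M_jM_k\quad\text{and}\quad\sum_{j\geq\ell}\frac{1}{(j+1)m_j}\leq\frac{A}{m_\ell}
\end{equation}
for all $j,k,\ell$. Then $m_j$ and $M_j^{1/j}$ tend to infinity. The basic example is $M_j=j!^\alpha$ with $\alpha>0$.

A smooth function $F$ on an open set $U\subset\R^n$ belongs to the Carleman class $\cC_M(U)$ if, on each compact subset,
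\[
\vert D^JF\vert\leq C\sigma^jj!M_j\quad\text{for all }J,
\]
with suitable constants $C$ and $\sigma$. It belongs to the Beurling class $\cC_M^-(U)$ if this holds for every $\sigma>0$, with $C$ depending on $\sigma$. Likewise, let $f=\sum_jf_j$ be a formal series split into homogeneous parts. It belongs to $\Lambda_M$, respectively $\Lambda_M^-$, if $\Vert f_j\Vert=O(\sigma^jM_j)$ for some, respectively every, $\sigma>0$.

We let $(\cC,\Lambda)$ stand for any of the pairs
\[
(\cC_M,\Lambda_M),\qquad(\cC_M^-,\Lambda_M^-),\qquad(\cC^\infty,\R[[x]]),
\]
and we denote by $\cC(\R^n,0)$ the corresponding algebra of germs. The last two pairs are the \emph{Fr\'echet cases}, since $\cC(U)$ is then a Fr\'echet space.

\subsection{Some standard properties}\label{standard}

We use the following facts. The Borel map $B:\cC(\R^n,0)\to\Lambda$ is onto \cite{CC1}\cite{Pet}. The class $\cC$ contains cut-off functions and analytic functions, it is stable under composition, and the inverse and implicit function theorems hold in it \cite{Kom2}\cite{RS}. In the Fr\'echet cases, composition on the left with a fixed map of class $\cC$ preserves convergence of sequences. Indeed it preserves boundedness by Fa\`a di Bruno's formula, and bounded sets are relatively compact.

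By \eqref{sr}, the ring $\Lambda$ is stable under partial derivatives and under division by a linear form, whenever the division is formally possible. It is local, with maximal ideal generated by $x_1,\dots,x_n$.

\begin{lem}\label{noeth}
The ring $\Lambda$ is noetherian.
\end{lem}
\begin{proof}
Chaumat and Chollet \cite{CC2} have shown that $\Lambda_N$ is noetherian for every logarithmically convex sequence $N$ such that $N_{j+1}\leq C^{j+1}N_j$. It remains to treat $\Lambda_M^-$. For this it suffices to show that any countable subset of $\Lambda_M^-$ lies in such a ring $\Lambda_N\subset\Lambda_M^-$, since this rules out a strictly increasing sequence of finitely generated ideals.

By a diagonal argument, there is a sequence $\varepsilon_j\leq1$ decreasing to $0$ such that each of the given series satisfies $\Vert f_j\Vert=O(\varepsilon_j^jM_j)$. Put
\[
r_0=1,\qquad r_{j+1}=\min(1/\varepsilon_{j+2},\,r_jm_{j+1}/m_j).
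\]
Then $r_j$ and $m_j/r_j$ are non-decreasing, and $r_j\to\infty$. The sequence $N_j=M_j/(r_0\cdots r_{j-1})$ satisfies $N_j\geq\varepsilon_j^jM_j$ and has the required properties.
\end{proof}

\begin{lem}\label{flat}
In the Fr\'echet cases, let $w$ be a flat germ and let $U$ be an open ball centred at $0$. There are functions $w_\nu$ tending to $0$ in $\cC(U)$, supported in a fixed compact subset of $U$, and all having the germ $w$ at $0$.
\end{lem}
\begin{proof}
Represent $w$ by an element of $\cC(\R^n)$. A continuous linear form that annihilates all functions vanishing near $0$ is a distribution, or an ultradistribution, supported by $\{0\}$. It is therefore a convergent series of derivatives of the Dirac mass (for $\cC_M^-$ this is the structure theorem of \cite{Kom1}), and it annihilates $w$. By the Hahn--Banach theorem, $w$ is the limit of functions $\tilde w_\nu$ vanishing near $0$. Take $w_\nu=\chi(w-\tilde w_\nu)$, where $\chi$ is a cut-off function supported in $U$ and equal to $1$ near $0$.
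\end{proof}

\subsection{Multiplicative extensions}

\begin{deft}
A \emph{lifting} of a subalgebra $R\subset\Lambda$ is a homomorphism of unital $\R$-algebras $s:R\to\cC(\R^n,0)$ such that $Bs(f)=f$ for every $f\in R$. A lifting of $\Lambda$ itself is a \emph{multiplicative extension}.
\end{deft}

Our negative results only use the linear structure, thanks to the following reduction.

\begin{lem}\label{reduce}
Let $n\geq2$. Assume that $B:\cC(\R^n,0)\to\Lambda$ has a multiplicative extension, or an $\R[x_1,\dots,x_n]$-linear right inverse. Then in dimension $2$ there is an $\R[x,y]$-linear right inverse $s$ with $s(1)=1$.
\end{lem}
\begin{proof}
If $s$ is multiplicative, then $\kappa=(s(x_1),\dots,s(x_n))$ is a germ of diffeomorphism whose Taylor series is the identity. The map $f\mapsto s(f)\circ\kappa^{-1}$ is a multiplicative extension fixing the coordinates, hence it is linear over the polynomials. Given a right inverse $s$ with this last property, divide it by the unit $s(1)$, apply it only to series in $x_1,x_2$, and restrict the result to the plane $x_3=\dots=x_n=0$.
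\end{proof}

\section{Sectorial extensions}\label{one}

\subsection{Background on the Borel--Ritt theorem}

Series have complex coefficients in this section, and $n=1$. Let $S_\gamma$ be a sector of aperture $\gamma\pi$ on the Riemann surface of the logarithm. Let $\mathcal{A}_M(S_\gamma,0)$ be the algebra of germs, at the vertex, of holomorphic functions satisfying $\vert F^{(j)}\vert\leq C\sigma^jj!M_j$. The growth index $\gamma(M)$ is the supremum of the $\gamma$ for which $(j+1)^{-\gamma}m_j$ is comparable to an increasing sequence. By theorem 3.2.1 of \cite{Thi}, the map $B:\mathcal{A}_M(S_\gamma,0)\to\Lambda_M$ is onto when $0<\gamma<\gamma(M)$.

\subsection{The case of one variable}

The next statement is included for comparison with what follows. Its proof is the classical coefficient field argument, as in \cite{Rei}\cite{Shi}\cite{vdP}.

\begin{prop}
For $0<\gamma<\gamma(M)$, the map $B:\mathcal{A}_M(S_\gamma,0)\to\Lambda_M$ has a multiplicative right inverse which sends each convergent series to its sum. The same is true of $B:\cC(\R,0)\to\Lambda$.
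\end{prop}
\begin{proof}
Let $\cR$ be the algebra of germs and $z$ the variable. An element of $\cR$ vanishing at $0$ is divisible by $z$. Hence $\cR[1/z]$ is a local ring with residue field $\Lambda[1/z]$, its maximal ideal consists of the flat elements of $\cR$, and the preimage of $\Lambda$ is $\cR$. By Zorn's lemma, $\cR[1/z]$ has a maximal subfield $K$ containing the meromorphic germs. It suffices to show that any $f\in\Lambda$ belongs to $B(K)$. Choose $F\in\cR$ with $BF=f$.

If $f$ were transcendental over $B(K)$, then $K(F)$ would be a larger subfield. So let $P\in K[X]$ correspond to the minimal polynomial of $f$. Then $P'(F)$ is a unit, and
\[
P(F+X)/P'(F)=e_0+X+\sum_{l\geq2}e_lX^l
\]
with $e_0$ flat. The substitution $X=-e_0u$ leads to the equation
\[
u=1+\sum_{l\geq2}(-1)^le_le_0^{l-1}u^l.
\]
The coefficients in the sum are flat, and the root close to $1$ is an analytic function of them, so it belongs to $\cR$. Thus $P$ has a root with Taylor series $f$. This root generates a field over $K$, hence it lies in $K$.
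\end{proof}

\section{Carleman classes in several variables}

\subsection{Restriction to lines}

In this subsection and the next one, $n=2$. Let $s$ be an $\R[x,y]$-linear map from $\Lambda$ to $\cC^\infty(\R^2,0)$ with $s(1)=1$. For $a\in\R$ and for a series $g\in\Lambda$ depending only on $x$, consider the one-variable germ
\[
s_a(g)(x)=s(g)(x,ax).
\]
For $f\in\Lambda$, put $f_{[a]}(x)=f(x,ax)$. Since $f-f_{[a]}$ is divisible by $y-ax$ in $\Lambda$, we have the equality of germs
\begin{equation}\label{line}
s(f)(x,ax)=s_a(f_{[a]})(x).
\end{equation}

Given positive numbers $W_N$, we say that a germ $G$ is \emph{$(W_N)$-asymptotic} to $g=\sum g_jx^j$ if there is a constant $C\geq1$ such that
\begin{equation}\label{asym}
\Big\vert G(x)-\sum_{j<N}g_jx^j\Big\vert\leq CW_Nx^N\quad\text{for all }N\text{ and all }x\in\,]0,1/C].
\end{equation}

\subsection{A construction on Cantor sets}

\begin{lem}\label{cantor}
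Let $(c_j)$ and $(\delta_j)$ be positive sequences, with $\delta_j\to0$. There are a Cantor set $K\subset[0,1]$ and a series $f(x,y)$ with the following properties.
\begin{itemize}
\item[(i)] One has $\Vert f_j\Vert\leq 2^jc_j/\delta_j$. For $a\in K$, the $j$-th coefficient of $f_{[a]}$ has modulus at most $3c_j$.
\item[(ii)] Let $F$ be a smooth germ such that $F(x,ax)$ is $(W_N)$-asymptotic to $f_{[a]}$ for all but finitely many $a\in K$. Then there is a constant $C$ such that, for infinitely many $j$,
\begin{equation}\label{key}
c_jx^j\leq C\big(2^j\delta_j+W_{2j}x^{2j}\big)\quad\text{for all }x\in\,]0,1/C].
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
We choose integers $j_i$ and polynomials $p_i$ by induction on $i\geq1$. Write $d_i=\delta_{j_i}$ for $i\geq1$, and put $j_0=d_0=1$. At step $i$, let $K_{i-1}$ be the finite set of sums $\sum_{1\leq l<i}\epsilon_ld_l$ with $\epsilon_l\in\{0,1\}$. Take a polynomial $q_i$ such that $q_i=0$ and $q_i'=1$ on $K_{i-1}$. Then choose $j_i\geq\max(2j_{i-1},\deg q_i)$ so large that
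\[
d_i\leq\frac{d_{i-1}}4,\qquad d_i\sup_{[0,1]}\vert q_i''\vert\leq\frac14,\qquad\Vert q_i\Vert\leq2^{j_i},\qquad\sum_{1\leq l<i}c_{j_l}\sup_{[0,1]}\vert p_l'\vert\leq2^{j_i},
\]
and put $p_i=q_i/d_i$. We define
\[
K=\Big\{\sum_{i\geq1}\epsilon_id_i\ ;\ \epsilon_i\in\{0,1\}\Big\},\qquad f(x,y)=\sum_{i\geq1}c_{j_i}x^{j_i}p_i(y/x).
\]
The set $K$ is covered by the intervals $[b,b+2d_i]$ with $b\in K_{i-1}$, and $\frac12\leq q_i'\leq\frac32$ on these intervals. Hence $\vert p_i\vert\leq3$ on $K$, and (i) follows. Moreover, if $a\in K$ has $\epsilon_i=0$, then $a'=a+d_i$ belongs to $K$ and
\begin{equation}\label{jump}
p_i(a')-p_i(a)\geq1/2.
\end{equation}

For (ii), represent $F$ by a compactly supported function. The set of $a\in K$ for which \eqref{asym} holds with a given integer $C$ is closed. By Baire's theorem, the same $C$ works on a non-empty open subset of $K$. For every large $i$, this subset contains a pair $a,a'$ as above. Put $j=j_i$. By \eqref{jump} and the choice of $j_i$, the parts of degree less than $2j$ of $f_{[a']}$ and $f_{[a]}$ differ by at least $\frac12c_jx^j-2^j\delta_j$ when $0<x\leq1$. On the other hand, $F(x,a'x)-F(x,ax)=O(\delta_j)$. Applying \eqref{asym} with $N=2j$ on both lines, we obtain \eqref{key}.
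\end{proof}

\subsection{The main theorem for Carleman classes}

\begin{thm}\label{carleman}
Let $M$ be strongly regular and let $n\geq2$. The map $B:\cC_M(\R^n,0)\to\Lambda_M$ has no multiplicative extension. It has no $\R[x_1,\dots,x_n]$-linear right inverse either.
\end{thm}
\begin{proof}
Otherwise, lemma \ref{reduce} provides an $\R[x,y]$-linear right inverse $s$ in dimension $2$, with $s(1)=1$. Let $\mathcal{B}$ be the set of series $g=\sum g_jx^j$ such that $\vert g_j\vert\leq3M_j$.

\smallskip\noindent (i) \textit{A uniform bound on the types.} We claim that there is $\sigma\geq1$ with the following property: for all but finitely many $a\in[0,1]$, the germ $s_a(g)$ is $(\sigma^NM_N)$-asymptotic to $g$ for every $g\in\mathcal{B}$.

If this is false, we can find distinct points $a_i\in[0,1]$ and series $g^i\in\mathcal{B}$, for $i\geq1$, such that $s_{a_i}(g^i)$ is not $(i^NM_N)$-asymptotic to $g^i$. Let $\nu(j)$ tend to infinity. If it does so slowly enough, Lagrange interpolation gives polynomials $P_j$ such that
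\[
\deg P_j\leq j,\qquad\Vert P_j\Vert\leq3\cdot2^jM_j,\qquad P_j(a_i)=g^i_j\ \text{ for }i\leq\nu(j).
\]
The series $h=\sum_jx^jP_j(y/x)$ belongs to $\Lambda_M$, and each $\pi_i=g^i-h_{[a_i]}$ is a polynomial. By \eqref{line},
\[
s_{a_i}(g^i)(x)=s(h)(x,a_ix)+\pi_i(x).
\]
Since $s(h)$ belongs to $\cC_M(\R^2,0)$, Taylor's formula yields a number $\tau\geq1$, independent of $i$, such that the right-hand side is $(\tau^NM_N)$-asymptotic to $g^i$. This is a contradiction for $i\geq\tau$.

\smallskip\noindent (ii) \textit{Choice of the Cantor set.} Put $\eta=1/(2\sigma^2A^2)$, and apply lemma \ref{cantor} with $c_j=M_j$ and $\delta_j=(\eta/4)^j$. The series $f$ belongs to $\Lambda_M$, and $f_{[a]}\in\mathcal{B}$ for $a\in K$. By \eqref{line} and step (i), part (ii) of the lemma applies to $F=s(f)$ with $W_N=\sigma^NM_N$. For large $j$, we may take $x=\eta M_j^{-1/j}$ in \eqref{key}. As $M_{2j}\leq A^{2j}M_j^2$, we get
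\[
\eta^j\leq C\big((\eta/2)^j+(\sigma A\eta)^{2j}\big)=2C(\eta/2)^j
\]
for infinitely many $j$, which is absurd.
\end{proof}

\subsection{Linearity over convergent series}

A right inverse of any of our Borel maps can be restricted to $\Lambda_M^-$, and divided by its value at $1$. The following statement therefore applies to all of them.

\begin{thm}\label{analytic}
For $n\geq2$, there is no $\R\{x\}$-linear map $s:\Lambda_M^-\to\cC^\infty(\R^n,0)$ such that $s(1)=1$.
\end{thm}
\begin{proof}
By restriction to a plane, we may assume $n=2$. Apply lemma \ref{cantor} with $c_j=1$ and $\delta_j=M_j^{-1/2}$. Then $f\in\Lambda_M^-$. For $a\in K$, the series $f_{[a]}$ has bounded coefficients, so \eqref{line} shows that $s(f)(x,ax)$ is its sum. Hence \eqref{key} holds with $W_N=1$. For a fixed small $x>0$, it reads
\[
x^j\leq C(2^jM_j^{-1/2}+x^{2j}),
\]
and this fails for large $j$.
\end{proof}

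\section{Extensions under the continuum hypothesis}

In this section $n$ is arbitrary, and we consider the Fr\'echet cases only.

\subsection{Background on desingularization}

Popescu's theorem \cite{Pop} is the following statement. If $R\to\Lambda$ is a regular homomorphism of noetherian rings, then any $R$-algebra homomorphism $C\to\Lambda$, with $C$ of finite type over $R$, factors through a smooth $R$-algebra $D$.

Our ring $\Lambda$ being local, we can invert an element of $D$ and assume that
\begin{equation}\label{smooth}
D=R[y]/(P),\qquad y=(t,u),
\end{equation}
where the tuple $P$ has as many components as $u$, and $\det(\partial P/\partial u)$ is invertible in $D$.

We call an $\R$-subalgebra $R\subset\Lambda$ \emph{admissible} if it contains the coordinates, is stable under partial derivatives, and is a noetherian local ring with maximal ideal $(x_1,\dots,x_n)R$. The rational functions defined at $0$ provide an example.

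\begin{lem}\label{regular}
If $R$ is admissible, then $R\to\Lambda$ is regular.
\end{lem}
\begin{proof}
Both rings are noetherian, by lemma \ref{noeth}, and both have completion $\R[[x]]$. In particular, $R$ is a regular local ring of dimension $n$ with coefficient field $\R$. It carries derivations $\partial_i$ such that $\partial_ix_l=\delta_{il}$. Any such ring is excellent (\cite{Mat}, theorem 102), so $R\to\R[[x]]$ is regular. Since $\Lambda\to\R[[x]]$ is faithfully flat, $R\to\Lambda$ is regular too (\cite{Mat}, 33.B).
\end{proof}

We need many small admissible subalgebras. Say that a countable subring $\Gamma\subset\Lambda$ is \emph{saturated} if it contains $\mathbb{Q}[x]$, is stable under partial derivatives and under $f\mapsto f(0)$, and satisfies
\begin{equation}\label{sat}
(g_1\Lambda+\dots+g_p\Lambda)\cap\Gamma=g_1\Gamma+\dots+g_p\Gamma\quad\text{for all }g_1,\dots,g_p\in\Gamma.
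\end{equation}
Every countable subset of $\Lambda$ lies in a saturated subring, as one sees by adding the missing elements in countably many steps. The union of a countable chain of saturated subrings is saturated. We denote by $R(\Gamma)$ the ring of quotients $f/g$, where $f$ and $g$ are in the real span of $\Gamma$ and $g(0)\neq0$.

\begin{lem}\label{small}
If $\Gamma$ is saturated, then $R(\Gamma)$ is admissible.
\end{lem}
\begin{proof}
By \eqref{sat} and lemma \ref{noeth}, the ring $\Gamma$ is noetherian and local, with maximal ideal $(x)$ and coefficient field $k=\Gamma\cap\R$. It is contained in $k[[x]]$, so the natural map $\Gamma\otimes_k\R\to\R[[x]]$ is injective.

For a subfield $k'\subset\R$ finitely generated over $k$, let $\Gamma_{k'}$ be the localization of $\Gamma\otimes_kk'$ at $(x)$. This is a noetherian local ring with maximal ideal $(x)$ and completion $k'[[x]]$. Hence $\Gamma_{k'}\to\R[[x]]$ is faithfully flat. The ring $R(\Gamma)$ is the directed union of the $\Gamma_{k'}$, and only its noetherianity remains to be checked.

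Given an ideal $\mathfrak{a}$ of $R(\Gamma)$, choose $g_1,\dots,g_p\in\mathfrak{a}$ which generate $\mathfrak{a}\R[[x]]$. Any $f\in\mathfrak{a}$ lies, together with the $g_i$, in some $\Gamma_{k'}$. By faithful flatness, it belongs to $\sum g_i\Gamma_{k'}$.
\end{proof}

\subsection{Infinitely many flat corrections}

\begin{prop}\label{countable}
Let $R$ be admissible and let $(f_m)_{m\geq1}$ be a sequence of elements of $\Lambda$. Every lifting $s$ of $R$ extends to a lifting of $R[f_1,f_2,\dots]$.
\end{prop}
\begin{proof}
(i) \textit{Reduction to a chain of smooth systems.} Put $C_1=R[f_1]$. Suppose that $C_m\subset\Lambda$ is a subalgebra of finite type over $R$. By lemma \ref{regular}, its inclusion factors through an algebra $D_m=R[y^m]/(P_m)$ of the form \eqref{smooth}. Let $\hat y^m=(\hat t^m,\hat u^m)$ be the image of the tuple $y^m$ in $\Lambda$, and put $C_{m+1}=R[\hat y^m,f_{m+1}]$.

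We obtain a sequence $C_1\to D_1\to C_2\to D_2\to\cdots$, whose direct limit is $\bigcup C_m$. The map $D_m\to D_{m+1}$ is given by a polynomial map $Q_m$ over $R$. It satisfies $\hat y^m=Q_m(\hat y^{m+1})$ and
\begin{equation}\label{ident}
P_m\circ Q_m=G_mP_{m+1},
\end{equation}
where $G_m$ is a matrix of polynomials over $R$.

Apply $s$ to all the coefficients, and represent the resulting germs by elements of $\cC(\R^n)$. We get maps $P_m(x,y)$, $Q_m(x,y)$ and $G_m(x,y)$, polynomial in $y$, for which \eqref{ident} holds when $x$ is small. Call a germ $Y$ of class $\cC$ a \emph{solution of level $m$} if $BY=\hat y^m$ and $P_m(x,Y)=0$. It suffices to find solutions $Y^m$ of all levels such that $Y^m=Q_m(x,Y^{m+1})$. Indeed, they define a lifting of the direct limit which extends $s$.

By the implicit function theorem, the equation $P_m(x,t,u)=0$ is equivalent, near $(0,\hat y^m(0))$, to $u=\Psi_m(x,t)$, where $\Psi_m$ is of class $\cC$ on an open neighbourhood of $(0,\hat t^m(0))$. By uniqueness in the formal implicit function theorem, the solutions of level $m$ are exactly the germs
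\begin{equation}\label{param}
(T,\Psi_m(x,T))\quad\text{with }BT=\hat t^m.
\end{equation}
They exist, since $B$ is onto.

\smallskip\noindent (ii) \textit{Successive corrections.} We construct open balls $U_1\supset U_2\supset\cdots$ centred at $0$, such that \eqref{ident} holds for $x\in U_{m+1}$. We also construct maps $Y^l_m$ of class $\cC$ on $U_l$, for $l\leq m$, such that:
\begin{itemize}
\item[(a)] $BY^l_m=\hat y^l$, and $P_l(x,Y^l_m)=0$ on $U_l$;
\item[(b)] $Y^l_m=Q_l(x,Y^{l+1}_m)$ on $U_{l+1}$ for $l<m$;
\item[(c)] $Y^m_m$ has the form \eqref{param} on all of $U_m$.
\end{itemize}
For $m=1$, we take a representative of any solution of level $1$.

Assume that step $m$ is complete, with $Y^m_m=(T,\Psi_m(x,T))$. Let $Z$ be any solution of level $m+1$. Then $Q_m(x,Z)$ is a solution of level $m$, so it has the form \eqref{param} with $T$ replaced by $T+w$, where $w$ is flat. Let $(w_\nu)$ be given by lemma \ref{flat} for $w$ and $U_m$. For large $\nu$, we can define on $U_m$
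\[
Y^m_{m+1}=(T+w_\nu,\Psi_m(x,T+w_\nu)).
\]
For $l=m-1,\dots,1$ in turn, put $Y^l_{m+1}=Q_l(x,Y^{l+1}_{m+1})$ on $U_{l+1}$, and $Y^l_{m+1}=Y^l_m$ on $U_l\setminus\operatorname{supp}w_\nu$. These two definitions are consistent by (b), and (a) is preserved by \eqref{ident}.

As $\nu\to\infty$, the map $Y^l_{m+1}$ tends to $Y^l_m$ in $\cC(U_l)$. We fix $\nu$ so that their distance is at most $2^{-m}$ for all $l\leq m$, with respect to a complete metric chosen once for each $\cC(U_l)$. The germ of $Y^m_{m+1}$ at $0$ is $Q_m(x,Z)$. Hence we complete the step by letting $Y^{m+1}_{m+1}$ represent $Z$ on a sufficiently small ball $U_{m+1}$.

\smallskip\noindent (iii) \textit{Passage to the limit.} For each $l$, the sequence $(Y^l_m)_{m\geq l}$ converges in $\cC(U_l)$ to a map $Y^l$. Properties (a) and (b) pass to the limit, and the proposition follows.
\end{proof}

\subsection{The existence theorem}

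\begin{thm}\label{CH}
Let $\cC$ be $\cC^\infty$ or a strongly regular Beurling class, and let $n\geq1$. Every subalgebra of $\Lambda$ generated by at most $\aleph_1$ elements has a lifting. In particular, under the continuum hypothesis, the map $B:\cC(\R^n,0)\to\Lambda$ has a multiplicative extension.
\end{thm}
\begin{proof}
Choose an increasing chain $(\Gamma_\alpha)_{\alpha<\omega_1}$ of saturated subrings, continuous at limit ordinals, whose union contains the generators. The algebras $R(\Gamma_\alpha)$ are admissible by lemma \ref{small}, and we lift them by transfinite induction.

By proposition \ref{countable}, a lifting of $R(\Gamma_\alpha)$ extends to the algebra generated over it by the countable set $\Gamma_{\alpha+1}$. It then extends to $R(\Gamma_{\alpha+1})$, because series with non-zero constant term are sent to units. We obtain a lifting of $R(\Gamma_0)$ in the same way, starting from the rational functions defined at $0$. At limit ordinals, and at $\omega_1$, we take unions.

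Finally, $\Lambda$ has the cardinality of the continuum, which gives the last assertion.
\end{proof}

\begin{rem}
Step (i) of proposition \ref{countable} is also valid in Carleman classes, where it shows that every finitely generated subalgebra of $\Lambda_M$ has a lifting. Thus the obstruction in theorem \ref{carleman} cannot be detected on finitely many series. A comparable difference between finite and infinite families occurs in the division of flat Carleman germs (\cite{Thi}, subsection 4.2).
\end{rem}

\section{Independence}

\subsection{Background on Baire category}

Shelah \cite{She2} has proved that the following statement is consistent with ZFC, provided that ZFC is consistent.
\begin{itemize}
\item[(S)] \emph{For every function $\Phi:\R\to\R$, there is a non-meagre set $E$ such that the restriction of $\Phi$ to $E$ is continuous.}
\end{itemize}

In this section, intervals are compact with non-empty interior, and rectangles are products of intervals. A set is \emph{thick} in an interval if its intersection with every subinterval is non-meagre. Every non-meagre set is thick in some interval with rational endpoints. We say that two sequences of functions \emph{agree} at a point if their $k$-th terms take the same value there for all large $k$. We shall use three facts.

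\smallskip\noindent (F1) \emph{If a non-meagre set $E\subset\R$ is covered by countably many relatively closed subsets, then one of them contains $E\cap J$, where $J$ is a rational interval in which $E$ is thick.} Indeed, one of the subsets is thick, hence dense, in such an interval.

\smallskip\noindent (F2) \emph{If two sequences of continuous functions on an interval agree on a thick set, then they agree on a comeagre set, and their terms of large index coincide on a fixed subinterval. If two such sequences on a rectangle $I\times J$ agree at $(a,u)$ for comeagre many $a$, whenever $u$ lies in some non-meagre set, then their terms of large index coincide on a fixed subrectangle.} Indeed, the set of agreement is the union over $k_0$ of the closed sets on which equality holds for all $k\geq k_0$. One applies Baire's theorem and, on a rectangle, the Kuratowski--Ulam theorem.

\smallskip\noindent (F3) \emph{Assume} (S). \emph{Let $\Phi$ map an interval into a countable disjoint union of separable metrizable spaces. Then there is a set $E$, thick in a subinterval, which $\Phi$ maps continuously into one of these spaces.} To see this, let $(O_i)$ be a countable base of the disjoint union, and apply (S) to $\sum_i3^{-i}1_{O_i}\circ\Phi$ on the interior of the interval.

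\subsection{Setting of the problem}

Our aim is the following theorem.

\begin{thm}\label{shelah}
Assume \textup{(S)}, and let $n\geq2$. There is no $\R[x_1,\dots,x_n]$-linear map $s:\Lambda_M^-\to\cC^\infty(\R^n,0)$ such that $s(1)=1$.
\end{thm}

From now on, we assume (S) and we suppose that such a map is given. We may take $n=2$, and we extend $s$ linearly to complex series.

We first choose a series with small divisors. Let $\theta$ be an irrational number such that the denominators $q_l$ of its convergents satisfy
\[
M_{q_l}^{1/2}\leq q_{l+1}\leq2M_{q_l}^{1/2}\quad\text{for large }l.
\]
The partial quotients can be so chosen because $M_j^{1/2}\geq2j$ for large $j$. Put $\lambda=e^{2i\pi\theta}$. Recall that the distance from $j\theta$ to $\mathbb{Z}$ is at least $1/(2q_{l+1})$ for $1\leq j<q_{l+1}$, and at most $1/q_{l+1}$ for $j=q_l$. Hence
\begin{equation}\label{divisors}
\vert\lambda^j-1\vert^{-1}=O(M_j^{1/2})\quad\text{and}\quad\limsup_{j\to\infty}\vert\lambda^j-1\vert^{-1/j}=\infty.
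\end{equation}
The series $h(z)=\sum_{j\geq1}z^j/(\lambda^j-1)$ is therefore a divergent element of $\Lambda_M^-$. For $m\geq0$, it satisfies
\begin{equation}\label{cocycle}
h(\lambda^mz)-h(z)=\rho_m(z),\qquad\text{where }\rho_m(z)=\sum_{l=0}^{m-1}\frac{\lambda^lz}{1-\lambda^lz}.
\end{equation}

For each series $f(x,y)$ in $\Lambda_M^-$, choose a compactly supported smooth representative $F$ of $s(f)$, and put
\[
\langle f\rangle_k(a)=F(1/k,a/k)\qquad(a\in\R,\ k\geq1).
\]
Each derivative of $\langle f\rangle_k$ is bounded uniformly in $k$. A linear relation with polynomial coefficients between series gives the same relation between the functions $\langle\,\cdot\,\rangle_k$, with $(x,y)=(1/k,a/k)$. It is valid on any given interval as soon as $k$ is large.

For $b\in\C$, we put
\[
U_k(a,b)=\langle h(bx)\rangle_k(a),\qquad U_k^*(a,b)=k^{-1}\langle h'(bx)\rangle_k(a).
\]
By \eqref{cocycle}, after clearing denominators, we have for every $a$, $b$ and $m$,
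\begin{equation}\label{Urot}
U_k(a,\lambda^mb)-U_k(a,b)=\rho_m(b/k)\quad\text{for large }k.
\end{equation}

Nothing is known at this point about the dependence of $U_k$ on $b$. The second variable will supply this information. For $v,c\in\C$, put
\[
V_k(a;v,c)=\langle h(vx+cy)\rangle_k(a),\qquad V_k^*(a;v,c)=k^{-1}\langle h'(vx+cy)\rangle_k(a).
\]
If $b=v+ca$, Taylor's formula gives, in the ring $\Lambda_M^-$,
\begin{align*}
h(vx+cy)&\equiv h(bx)+c(y-ax)h'(bx)&&\text{modulo }(y-ax)^2,\\
h'(vx+cy)&\equiv h'(bx)&&\text{modulo }y-ax.
\end{align*}
Consequently, for every $a$, $v$ and $c$,
\begin{equation}\label{incid}
(V_k,\,V_k^*,\,\partial_aV_k-cV_k^*)(a;v,c)=(U_k,\,U_k^*,\,\partial_aU_k)(a,v+ca)\quad\text{for large }k.
\end{equation}

\subsection{Holomorphic dependence on the parameter}

By a \emph{line} we mean a map $\ell:\R\to\C$ of the form $\ell(u)=v+cu$, with $c\neq0$.

\begin{deft}
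A \emph{chart} for $\ell$ on a rectangle $I\times J$ is a sequence $(G_k,G_k^*)$ of pairs of functions on $I\times J$, with a common Lipschitz constant, such that:
\begin{itemize}
\item[(C1)] $\partial_uG_k(a,u)=cG_k^*(a,u)$;
\item[(C2)] for every $u\in J$, the sequences $(G_k,G_k^*)(a,u)$ and $(U_k,U_k^*)(a,\ell(u))$ agree for comeagre many $a\in I$.
\end{itemize}
\end{deft}

The restriction of a chart to a subrectangle is a chart. It is enough to define a chart for large $k$, since the remaining terms can be taken equal to $0$.

\begin{lem}\label{chart}
For any line $\ell$, every rectangle contains a subrectangle which carries a chart for $\ell$.
\end{lem}
\begin{proof}
Let $I\times J$ be the given rectangle. Choose intervals $J_0$ and $W_0$ such that $(u-w,u)\in I\times J$ for all $(u,w)\in J_0\times W_0$. Put
\begin{align*}
\mathbf{U}_k(a,u)&=(U_k,U_k^*,\partial_aU_k)(a,\ell(u)),\\
\mathbf{V}_k(a,w)&=(V_k,V_k^*,\partial_aV_k-cV_k^*)(a;\ell(w),c).
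\end{align*}
By \eqref{incid}, each pair $(u,w)$ satisfies, for large $k$,
\begin{equation}\label{grid}
\mathbf{U}_k(u-w,u)=\mathbf{V}_k(u-w,w).
\end{equation}

For each $u$, the functions $\mathbf{U}_k(\cdot,u)$ have a common integer Lipschitz constant. By (F3), there is a non-meagre set $E\subset J_0$ on which this integer is constant, and on which the map $u\mapsto(\mathbf{U}_k(\cdot,u))_k$, with values in $C(I,\C^3)^\N$, is continuous.

Fix $w\in W_0$. The set of $u\in E$ such that \eqref{grid} holds for all $k\geq k_0$ is relatively closed. By (F1), there are an integer $k_0$ and a rational interval $J_1$, in which $E$ is thick, such that \eqref{grid} holds for all $k\geq k_0$ and $u\in E\cap J_1$. There are only countably many possibilities for $k_0$, for $J_1$, and for a common integer Lipschitz constant of the $\mathbf{V}_k(\cdot,w)$. The same choice therefore works for all $w$ in a thick subset $E'$ of an interval $W_1\subset W_0$.

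For $k\geq k_0$, the common value in \eqref{grid} is a function on $(E\cap J_1)\times E'$. It is uniformly Lipschitz in $w$, by the left-hand side, and in $u$, by the right-hand side. So it extends to a uniformly Lipschitz function $(P_k,P_k^*,P_k^{**})$ on $J_1\times W_1$. By continuity, this function equals $\mathbf{U}_k(u-w,u)$ whenever $u\in E$, and it equals $\mathbf{V}_k(u-w,w)$ whenever $w\in E'$. In these two cases we find, respectively,
\[
\partial_wP_k=-P_k^{**}\qquad\text{and}\qquad\partial_uP_k=P_k^{**}+cP_k^*.
\]
Written in integral form, both identities extend by density to $J_1\times W_1$. In particular $P_k$ is continuously differentiable.

Put $(G_k,G_k^*)(a,u)=(P_k,P_k^*)(u,u-a)$, on a rectangle where this is defined. Adding the two identities gives (C1). Now let $u$ be arbitrary and let $u-a\in E'$. Then $(G_k,G_k^*)(a,u)$ consists of the first two components of $\mathbf{V}_k(a,u-a)$, so it agrees with $(U_k,U_k^*)(a,\ell(u))$ by \eqref{grid}. These values of $a$ form a thick set, and (C2) follows from (F2).
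\end{proof}

We repeat the argument, with horizontal and vertical charts in place of $\mathbf{U}$ and $\mathbf{V}$.

\begin{lem}\label{holo}
There are an interval $I$, an open disc $\Delta\subset\C\setminus\{0\}$, and continuous functions $g_k$ on $I\times\Delta$, holomorphic in the second variable, with the following property. Let $\ell$ be a non-horizontal line, and let $I_0\times J_0$ be a rectangle with $I_0\subset I$ and $\ell(J_0)\subset\Delta$. Then it has a subrectangle $I_1\times J_1$ such that, for every $u\in J_1$, the sequences $g_k(a,\ell(u))$ and $U_k(a,\ell(u))$ agree for comeagre many $a\in I_1$.
\end{lem}
\begin{proof}
Write $b=\xi+i\eta$. For each $\eta\in[1,2]$, choose a chart $\mathbf{G}^\eta$ for the line $\xi\mapsto\xi+i\eta$, on a rational rectangle. By (F3), there is a set $E$, thick in an interval $Y\subset[1,2]$, such that the charts $\mathbf{G}^\eta$ with $\eta\in E$ have the same rectangle $I'\times X$ and the same integer Lipschitz constant, and depend continuously on $\eta$.

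For each $\xi\in X$, choose a chart $\mathbf{H}^\xi$ for the line $\eta\mapsto\xi+i\eta$, on a rectangle $I_\xi\times Y_\xi\subset I'\times Y$. For $\eta\in E\cap Y_\xi$, property (C2) for the two charts, together with (F2), gives an integer $k_0$ and a rational interval $I\subset I_\xi$ such that
\begin{equation}\label{grid2}
\mathbf{G}_k^\eta(a,\xi)=\mathbf{H}_k^\xi(a,\eta)\quad\text{for }k\geq k_0\text{ and }a\in I.
\end{equation}
For fixed $\xi$, $k_0$ and $I$, this is a closed condition on $\eta\in E\cap Y_\xi$. By (F1), we can choose $k_0$, $I$ and a rational interval $Y_1\subset Y_\xi$ so that it holds for all $\eta\in E\cap Y_1$. These data, and an integer Lipschitz constant for $\mathbf{H}^\xi$, are the same for all $\xi$ in a thick subset $E'$ of an interval $X_1\subset X$.

As before, the common value in \eqref{grid2} is uniformly Lipschitz on $I\times E'\times(E\cap Y_1)$, and it extends to a pair $(g_k,g_k^*)$ on $I\times X_1\times Y_1$. This pair equals $\mathbf{G}_k^\eta$ when $\eta\in E$, and it equals $\mathbf{H}_k^\xi$ when $\xi\in E'$. From (C1) and density, we obtain
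\[
\partial_\xi g_k=g_k^*\qquad\text{and}\qquad\partial_\eta g_k=ig_k^*
\]
everywhere. Thus $g_k$ is holomorphic in $b$. We put $g_k=0$ for $k<k_0$, and we take for $\Delta$ any open disc in $X_1+iY_1$.

Now let $\ell$ and $I_0\times J_0$ be as in the statement. After shrinking the rectangle, we may assume that it carries a chart $(G_k,G_k^*)$ for $\ell$. Since $\ell$ is not horizontal, the set of $u$ such that $\Im\ell(u)\in E$ is thick in $J_0$. For such $u$, both $G_k(a,u)$ and $g_k(a,\ell(u))$ agree with $U_k(a,\ell(u))$ for comeagre many $a$. By (F2), we have $G_k(a,u)=g_k(a,\ell(u))$ on a fixed subrectangle for all large $k$. Property (C2) of the chart then gives the conclusion.
\end{proof}

\subsection{The independence theorem}

\begin{proof}[Proof of theorem \ref{shelah}]
Let $m\geq1$ be such that $\Delta_m=\Delta\cap\lambda^{-m}\Delta$ is non-empty. We claim that every subinterval of $I$ contains an interval $I'$ such that, for all sufficiently large $k$,
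\begin{equation}\label{grot}
g_k(a,\lambda^mb)-g_k(a,b)=\rho_m(b/k)\quad\text{on }I'\times\Delta_m.
\end{equation}
Choose a line $\ell$ meeting $\Delta_m$, such that neither $\ell$ nor $\lambda^m\ell$ is horizontal. Apply lemma \ref{holo} to $\ell$, and then to $\lambda^m\ell$. In view of \eqref{Urot}, we get a rectangle on which, for every $u$, the two sides of \eqref{grot} agree at $(a,\ell(u))$ for comeagre many $a$. By (F2), they coincide on a fixed subrectangle for all large $k$. Since they are holomorphic in $b$ on the convex set $\Delta_m$ when $k$ is large, the identity theorem proves the claim.

Let $r>0$ be the modulus of the centre of $\Delta$. As $\theta$ is irrational, the circle $\vert b\vert=r$ is covered by the discs $\lambda^m\Delta$ with $0\leq m\leq N$, for some $N$. Applying the claim finitely many times, we find a point $a$ and an integer $k>\sup_\Delta\vert b\vert$ such that \eqref{grot} holds on $\{a\}\times\Delta_m$ for all $m\leq N+1$. Define
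\[
H(\lambda^mb)=g_k(a,b)+\rho_m(b/k)\qquad(b\in\Delta,\ 0\leq m\leq N+1).
\]
These definitions are consistent, by \eqref{grot} and the identity $\rho_{m+l}(z)=\rho_m(z)+\rho_l(\lambda^mz)$. So $H$ is holomorphic near the circle, and it satisfies there
\[
H(\lambda b)-H(b)=\frac{b/k}{1-b/k}.
\]
Its Laurent coefficient of index $j\geq1$ is therefore $k^{-j}/(\lambda^j-1)$. By Cauchy's inequalities, $\vert\lambda^j-1\vert^{-1}=O((k/r)^j)$. This contradicts \eqref{divisors}.
\end{proof}

\begin{cor}\label{indep}
Let $n\geq2$, and assume that ZFC is consistent. The existence of a multiplicative right inverse for
\[
B:\cC^\infty(\R^n,0)\longrightarrow\R[[x_1,\dots,x_n]]
\]
can be neither proved nor refuted in ZFC. The same holds for $B:\cC_M^-(\R^n,0)\to\Lambda_M^-$, whatever the strongly regular sequence $M$.
\end{cor}
\begin{proof}
Under the continuum hypothesis, all these maps have multiplicative right inverses, by theorem \ref{CH}. Under (S) none of them has one, by lemma \ref{reduce} and theorem \ref{shelah}. Each of the two hypotheses is consistent with ZFC.
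\end{proof}

\begin{prob}
Is the existence of a multiplicative extension for $\cC^\infty(\R^2,0)$ compatible with the failure of the continuum hypothesis? In particular, does it follow from Martin's axiom?
\end{prob}

\end{document}
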